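\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Threshold for well-posedness of time-fractional HJ equations]{The threshold for well-posedness of coercive Hamilton-Jacobi equations with Caputo's time-fractional derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coercive Hamilton-Jacobi equations with Caputo's derivative of order $\alpha\in(0,1)$ are studied without convexity and without a structure condition in space.
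The initial value problem is shown to be well-posed if the relative modulus of continuity of the Hamiltonian in time is at most $\kappa/|\log r|$ with $\kappa$ small.
An example shows that uniqueness fails when the constant is large.
For Hamiltonians comparable to an arbitrary increasing function of $|p|$, existence and a universal continuity estimate are obtained with no modulus at all.
Dini continuity in time makes solutions instantly Lipschitz in space.
For Lipschitz data, H\"older continuity with exponent larger than $1-\alpha$ makes them absolutely continuous in time, and this exponent is sharp.
\end{abstract}

\maketitle

\section{Introduction}
Fix $\alpha\in(0,1)$ and $T\in(0,\infty)$, and let $\T^d=\R^d/\mathbb{Z}^d$.
This paper is concerned with the equation
\begin{equation}\label{e:hj}
\partial_t^\alpha u+H(t,x,Du)=0\quad\text{in $Q_T:=(0,T]\times\T^d$}
\end{equation}
under the initial condition
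\begin{equation}\label{e:init}
u(0,\cdot)=u_0\in C(\T^d).
\end{equation}
Here $D$ is the gradient in $x$ and
$$
\partial_t^\alpha f(t)=\frac1{\Gamma(1-\alpha)}\int_0^t\frac{f'(s)}{(t-s)^\alpha}\,ds
$$
is Caputo's derivative. Functions on $\T^d$ are identified with periodic functions on $\R^d$.

Our aim is to find out how regular a coercive Hamiltonian has to be for \eqref{e:hj}-\eqref{e:init} to be well-posed, and how regular the solution then is.
A \emph{modulus} is a continuous nondecreasing function on $[0,\infty)$ that vanishes at $0$.
The following assumptions will be used in various combinations:
\begin{itemize}
\item[(H1)] $H:\overline{Q_T}\times\R^d\to\R$ is continuous,
\item[(H2)] $H(t,x,p)\to+\infty$ as $|p|\to\infty$, uniformly in $(t,x)$,
\item[(H3)] there is a modulus $\omega$ such that, for all $t,s,x,p$,
$$
|H(t,x,p)-H(s,x,p)|\le\omega(|t-s|)\,(1+|H(t,x,p)|),
$$
\item[(H4)] there are an increasing bijection $g:[0,\infty)\to[0,\infty)$ and $\Lambda\ge1$ such that
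$$
g(|p|)-\Lambda\le H(t,x,p)\le g(\Lambda|p|)+\Lambda .
$$
\end{itemize}
None of them involves convexity, a rate of growth in $p$, or a modulus in $x$.
For instance, let $a>0$ and $f$ be continuous and let $F$ be continuous and coercive.
Then $H=a(t,x)F(x,p)-f(t,x)$ satisfies (H1)-(H3), with $\omega$ a multiple of the modulus of $a$ and $f$ in $t$.

Viscosity solutions of \eqref{e:hj} were introduced by Giga and Namba \cite{gn}, following the work of Allen \cite{a} on equations that are nonlocal in both variables.
They proved well-posedness under (H1) and the classical structure condition
\begin{equation}\label{e:structure}
|H(t,x,p)-H(t,y,p)|\le\varpi\big(|x-y|(1+|p|)\big)\quad\text{for a modulus $\varpi$}.
\end{equation}
For $H=a(t,x)|p|$ this requires $a$ to be Lipschitz in $x$.
For Lipschitz data they obtained $\alpha$-H\"older continuity in time.
They left open whether solutions are absolutely continuous in time, which is what is needed to identify $\partial_t^\alpha u$ with the derivative
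\begin{equation}\label{e:dist}
D_t^\alpha u=\frac1{\Gamma(1-\alpha)}\frac{d}{dt}\int_0^t\frac{u(s)-u(0)}{(t-s)^\alpha}\,ds
\end{equation}
used for distributional solutions.
The theory was extended to second order equations by Topp and Yangari \cite{ty} and Namba \cite{n}, again with quantitative continuity in $x$.
The two notions of solution were identified for linear diffusion equations by Giga, Mitake and Sato \cite{gms}.

The work closest to ours is that of Ley, Topp and Yangari \cite{lty}.
They consider coercive Hamiltonians that are independent of $t$ and Lipschitz in $x$, with Lipschitz data.
They show that bounded solutions are $\alpha$-H\"older continuous in time, uniformly for large times.
If $H$ grows at least linearly, they also obtain H\"older continuity in space with every exponent less than one.
For $\alpha=1$, estimates that do not depend on the continuity of $H$ were proved by Cannarsa and Cardaliaguet \cite{cc} and by Cardaliaguet and Silvestre \cite{cs}, for Hamiltonians of superlinear growth.

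We summarize our results here. Precise statements are given in Theorems \ref{t:comp}, \ref{t:cont}, \ref{t:reg} and \ref{t:example}.

\begin{theorem}\label{t:main}
There is a constant $\kappa=\kappa(\alpha)>0$ for which the following hold.
\begin{itemize}
\item[(i)] Assume (H1)-(H3) and
\begin{equation}\label{e:log}
\limsup_{r\searrow0}\omega(r)|\log r|<\kappa .
\end{equation}
Then the comparison principle holds and \eqref{e:hj}-\eqref{e:init} has exactly one solution.
\item[(ii)] There is a smooth Hamiltonian satisfying (H1)-(H4) with $\omega(r)=O(1/|\log r|)$ for which \eqref{e:hj}-\eqref{e:init} has two different solutions with $u_0=0$.
\item[(iii)] Under (H1) and (H4) alone a solution exists. For $t>0$ every solution has a modulus of continuity that does not depend on the continuity of $H$ or $u_0$.
\item[(iv)] Assume (H1)-(H3). If $\int_0^1\omega(r)r^{-1}dr<\infty$, the solution is Lipschitz in $x$ for every $t>0$.
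If $\omega(r)=O(r^\theta)$ with $\theta>1-\alpha$ and $u_0$ is Lipschitz, it is absolutely continuous in $t$. The last assertion is false for $\theta=1-\alpha$.
\end{itemize}
\end{theorem}

By (i) and (ii), the threshold for uniqueness under (H1)-(H3) is $1/|\log r|$, up to the value of the constant.
Part (iv) answers the question of \cite{gn}. It also applies to the noncoercive transport equations considered there (Corollary \ref{c:transport}).

These are effects of the memory.
To see what happens for $\alpha=1$, let $\theta\in(0,1)$ and $\xi=x-t$.
In the strip $|\xi|<1$, the function $\sgn(\xi)(|\xi|^{1-\theta}+\frac{1-\theta}2t)$ is a discontinuous viscosity solution of
$$
u_t+\big(1-\tfrac12\sgn(\xi)|\xi|^\theta\big)|u_x|=0 .
$$
It is continuous at $t=0$ and has a jump for $t>0$.
So for $\alpha=1$ a coefficient that is H\"older continuous with any exponent below one gives neither comparison nor continuity.

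We describe the ideas of the proofs.
Parts (i) and (iv) come from one inequality (Proposition \ref{p:key}), which compares a subsolution and a supersolution at \emph{different} times.
We use the method of Ishii and Lions \cite{il} in its nonlocal form \cite{bci}, applied to the time variable as in \cite{lty}, with two changes.
First, we work in the variable $\log t$. There the initial layer disappears and no localization is needed.
Second, the penalization is $o(r^\alpha)$, smaller than the one in \cite{lty}.
The contact then bounds the fractional derivative, and hence the Hamiltonian.
This bound is fed back through (H3), and condition \eqref{e:log} is what closes the loop.
Part (iii) uses a growth lemma in the style of Silvestre \cite{s} along single lines $x=\text{const}$. Coercivity carries the information from one line to its neighbors.
For (ii) we build a function whose slope and fractional derivative blow up at the same rate along the graph of a Weierstrass function.

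We do not know the best constant $\kappa$.
The Hamiltonian in (ii) is neither convex nor globally Lipschitz in $p$, and we do not know whether these properties would allow a weaker modulus.

The paper is arranged as follows. Section \ref{s:def} recalls the notion of solution.
The comparison principle is proved in Section \ref{s:comp}, and the continuity estimate with the existence result in Section \ref{s:exist}.
Section \ref{s:reg} treats regularity and Section \ref{s:example} contains the example.

\section{Definition and properties of solutions}\label{s:def}
A function on $\overline{Q_T}$ is extended to $t<0$ by $u(t,\cdot)=u(0,\cdot)$.
For a function on $(-\infty,T]\times\R^d$ we write
\begin{equation}\label{e:K0}
K_0[u](t,x)=\int_0^\infty\big(u(t,x)-u(t-h,x)\big)\,\nu(dh),\qquad \nu(dh)=\frac{\alpha}{\Gamma(1-\alpha)}\frac{dh}{h^{1+\alpha}} .
\end{equation}
Integration by parts gives $K_0[u]=\partial_t^\alpha u$ if $u$ is absolutely continuous in $t$ and locally Lipschitz for $t>0$.
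In particular $K_0[t^\alpha]=\Gamma(1+\alpha)$.

We say that $\varphi\in C^1$ \emph{touches $u$ from above} at $(t,x)$ if, for some $r>0$, the maximum of $u-\varphi$ over $[t-r,t]\times\overline{B_r(x)}$ is attained at $(t,x)$.
If $u$ is bounded, the integrand in \eqref{e:K0} is then at least $-C\min\{h,1\}$. Hence $K_0[u](t,x)\in(-\infty,+\infty]$ is well defined.
Touching from below is defined with a minimum.

\begin{definition}\label{d:sol}
A bounded upper (resp.\ lower) semicontinuous function $u$ on $\overline{Q_T}$ is a \emph{subsolution} (resp.\ \emph{supersolution}) of \eqref{e:hj} if
$$
K_0[u](t,x)+H(t,x,D\varphi(t,x))\le0\quad(\text{resp.\ $\ge0$})
$$
whenever $\varphi$ touches $u$ from above (resp.\ below) at $(t,x)\in Q_T$.
A continuous function that is both is a \emph{solution}.
\end{definition}

In \cite[Definition 2.5]{gn}, $u$ is replaced by $\varphi$ in the part $h<r$ of the integral.
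Letting $r\searrow0$ shows that the two definitions agree.
We shall use the following result \cite[Theorem 3.1 and Corollary 4.3]{gn}:
\emph{under (H1) and \eqref{e:structure}, the comparison principle holds and \eqref{e:hj}-\eqref{e:init} has a unique solution.}
Note that \eqref{e:structure} is automatic for a continuous $H$ that is independent of $x$ for large $|p|$.

The next two facts are standard. We check that they need only (H1).

\begin{lemma}\label{l:basic}
Assume (H1).
\begin{itemize}
\item[(i)] If $u$ solves \eqref{e:hj}-\eqref{e:init} and $\psi\in C^1(\T^d)$, then
$$
|u(t,x)-u_0(x)|\le2\|u_0-\psi\|_\infty+\frac{t^\alpha}{\Gamma(1+\alpha)}\max_{(s,y)}|H(s,y,D\psi(y))| .
$$
\item[(ii)] Let continuous Hamiltonians $H_j$ converge to $H$ locally uniformly, and let $u_j$ be uniformly bounded subsolutions for $H_j$.
Then $\overline u(t,x)=\limsup_{j\to\infty,\,(s,y)\to(t,x)}u_j(s,y)$ is a subsolution for $H$.
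The symmetric statement holds for supersolutions.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $C$ be the coefficient of $t^\alpha$.
Suppose that $u-\psi-\|u_0-\psi\|_\infty-Ct^\alpha$ has a positive maximum.
It is attained at some $t>0$, and there $K_0[u]>C\Gamma(1+\alpha)$. This contradicts the definition.
The lower bound is symmetric.

(ii) Let $\varphi$ touch $\overline u$ from above at $(t,x)$. We may assume that the maximum is strict.
Along a subsequence, choose $(s_j,y_j)\to(t,x)$ with $u_j(s_j,y_j)\to\overline u(t,x)$.
Let $(t_j,x_j)$ maximize $u_j-\varphi$ over $[t-r,s_j]\times\overline{B_r(x)}$.
Then $(t_j,x_j)\to(t,x)$ and $u_j(t_j,x_j)\to\overline u(t,x)$.
The integrands of $K_0[u_j](t_j,x_j)$ are bounded below by $-C\min\{h,1\}$.
Fatou's lemma gives $K_0[\overline u](t,x)\le\liminf K_0[u_j](t_j,x_j)$, and the claim follows.
\end{proof}

\section{Comparison principle}\label{s:comp}
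\begin{theorem}[Comparison and well-posedness]\label{t:comp}
There is $\kappa=\kappa(\alpha)>0$ with the following property.
Assume (H1)-(H3) and \eqref{e:log}.
If $u$ is a subsolution, $v$ is a supersolution and $u(0,\cdot)\le v(0,\cdot)$, then $u\le v$ on $\overline{Q_T}$.
Moreover, \eqref{e:hj}-\eqref{e:init} has exactly one solution for every $u_0\in C(\T^d)$.
\end{theorem}

We first rewrite the equation in logarithmic time.
Put $t=e^\sigma$ and $U(\sigma,x)=u(e^\sigma,x)$.
The substitution $t-h=te^{-\ell}$ in \eqref{e:K0} gives
\begin{equation}\label{e:D}
t^\alpha K_0[u]=\mathcal DU:=c_0\big(U(\sigma,x)-u(0,x)\big)+\int_0^\infty\big(U(\sigma,x)-U(\sigma-\ell,x)\big)\mu(\ell)\,d\ell ,
\end{equation}
where $c_0=1/\Gamma(1-\alpha)\le1$ and $\mu(\ell)=c_0\alpha e^{-\ell}(1-e^{-\ell})^{-1-\alpha}$.
The kernel does not depend on $\sigma$.
Since $\ell/(1+\ell)\le1-e^{-\ell}\le\ell$, we have
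\begin{equation}\label{e:kernel}
\int_\ell^\infty\mu=c_0\big((1-e^{-\ell})^{-\alpha}-1\big)\le c_0\ell^{-\alpha},\qquad \mu(\ell)\ge\frac{c_0\alpha}{e}\,\ell^{-1-\alpha}\quad\text{for $\ell\le1$}.
\end{equation}
The equation becomes $\mathcal DU+\tilde H(\sigma,x,DU)=0$ with $\tilde H(\sigma,x,p)=e^{\alpha\sigma}H(e^\sigma,x,p)$.
For $\sigma,\tau\le\log T$ with $r=|\sigma-\tau|\le1$, (H3) implies
\begin{equation}\label{e:tildeH}
|\tilde H(\tau,x,p)-\tilde H(\sigma,x,p)|\le\tilde\omega(r)\big(e^{\alpha\sigma}+|\tilde H(\sigma,x,p)|\big),\qquad\tilde\omega(r):=3\omega(Tr)+3r .
\end{equation}

Let $c_*=c_*(\alpha)>0$ be the constant fixed in \eqref{e:cstar} below.
We call a modulus $\Omega$ and a number $r_0\in(0,1]$ \emph{admissible} if
\begin{equation}\label{e:adm}
\tilde\omega(r)\le\Omega(r)\quad\text{and}\quad\tilde\omega(r)\int_{r/2}^{r_0}\Omega(h)\frac{dh}h\le c_*\Omega(r)\qquad\text{for $0<r\le r_0$}.
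\end{equation}
With such a pair we associate the concave nondecreasing function $\phi$ defined by
\begin{equation}\label{e:phi}
\phi(0)=0,\qquad\phi'(r)=\int_{\min\{r,r_0\}}^{r_0}\Omega(h)h^{\alpha-2}\,dh .
\end{equation}

\begin{proposition}[Comparison at different times]\label{p:key}
Assume (H1)-(H3) and let $(\Omega,r_0)$ be admissible.
Let $u$ be a subsolution and $v$ a supersolution with $u(0,\cdot)\le v(0,\cdot)$.
For $T'\in(0,T]$ set
$$
N=(T')^\alpha+\sup_{Q_{T'}}|u-u(0,\cdot)|+\sup_{Q_{T'}}|v-v(0,\cdot)| .
$$
Then
\begin{equation}\label{e:key}
u(t,x)-v(s,x)\le CN\,\phi\big(|\log(t/s)|\big)\quad\text{for $0<s,t\le T'$ and $x\in\T^d$},
\end{equation}
where $C$ depends only on $\alpha$, $\Omega$, $r_0$ and $\inf H$.
\end{proposition}

\begin{proof}
\textbf{Step 1: two properties of $\phi$.}
Let $0<r\le r_0/2$ and $0<\ell\le r/2$.
On $[r,r+\ell]$ we have $-\phi''\ge\Omega(r)(2r)^{\alpha-2}$.
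Hence $2\phi(r)-\phi(r+\ell)-\phi(r-\ell)\ge\frac12\ell^2\Omega(r)(2r)^{\alpha-2}$.
By \eqref{e:kernel} there is $c_1=c_1(\alpha)>0$ such that
\begin{equation}\label{e:gain}
\int_0^{r/2}\big(2\phi(r)-\phi(r+\ell)-\phi(r-\ell)\big)\mu(\ell)\,d\ell\ge c_1\Omega(r).
\end{equation}

For $0<\delta<r_0/2$ define an even function $\phi_\delta\in C^1(\R)$ by
$$
\phi_\delta(r)=\phi(|r|)\ \ \text{for $|r|\ge\delta$},\qquad\phi_\delta(r)=\phi(\delta)-\phi'(\delta)\frac{\delta^2-r^2}{2\delta}\ \ \text{for $|r|\le\delta$}.
$$
For $r\ge0$ it satisfies $\phi(r)\le\phi_\delta(r)\le\phi(\max\{r,\delta\})$ and $0\le\phi_\delta'(r)\le\phi'(\max\{r,\delta\})$.
Let $0\le r\le r_0/2$ and $\bar r=\max\{r,\delta\}$.
By Fubini's theorem and \eqref{e:kernel},
\begin{equation}\label{e:loss}
\begin{aligned}
\int_0^\infty\big(\phi_\delta(r+\ell)-\phi_\delta(r)\big)\mu(\ell)\,d\ell
&\le c_0\int_0^\infty\phi'(\max\{\bar r,\ell\})\,\ell^{-\alpha}d\ell\\
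&=C_1\int_{\bar r}^{r_0}\Omega(h)\frac{dh}h=:C_1I(\bar r),
\end{aligned}
\end{equation}
where $C_1=c_0/(1-\alpha)$. We now fix
\begin{equation}\label{e:cstar}
c_*=\frac{c_1}{2C_1},\qquad C_2=2+\max\{0,-\inf H\},\qquad L=N\max\Big\{\frac1{\phi(r_0/2)},\frac{2C_2}{c_1}\Big\}.
\end{equation}
We shall prove \eqref{e:key} with $CN=L$.

\textbf{Step 2: doubling of variables.}
Suppose that \eqref{e:key} fails.
Let $U,V$ be $u,v$ in logarithmic time. For $\sigma,\tau\le\log T'$ and $x,y\in\R^d$ put
$$
\Phi=U(\sigma,x)-V(\tau,y)-L\phi_\delta(\sigma-\tau)-\frac{|x-y|^2}{2\eps}.
$$
There is $\theta>0$ such that $\sup\Phi\ge\theta$ for all small $\delta$ and all $\eps$.
Fix $\delta$, and let $o(1)$ refer to $\eps\to0$.

On the set $\{\Phi\ge\theta/2\}$ we have $|x-y|=o(1)$.
By semicontinuity and compactness, $u(0,x)-v(0,y)\le o(1)$ there.
Thus $U(\sigma,x)-V(\tau,y)\le N+o(1)$, and the choice of $L$ forces $|\sigma-\tau|<r_0/2$ for small $\eps$.
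On the same set, $\sigma$ and $\tau$ are bounded below independently of small $\eps$.
Indeed, $\limsup(u(t,x)-v(s,y))\le0$ as $t$, $s$ and $|x-y|$ tend to $0$.
Hence $\Phi$ attains its maximum at some point $(\sigma,\tau,x,y)$.
Put $r=|\sigma-\tau|$ and $p=(x-y)/\eps$.
By Definition \ref{d:sol}, $\mathcal DU=\mathcal DU(\sigma,x)$ and $\mathcal DV=\mathcal DV(\tau,y)$ are finite and
\begin{equation}\label{e:visc}
\mathcal DU+\tilde H(\sigma,x,p)\le0\le\mathcal DV+\tilde H(\tau,y,p).
\end{equation}

\textbf{Step 3: an upper bound for $\mathcal DU-\mathcal DV$.}
Varying $\sigma$ alone gives
$$
U(\sigma-\ell,x)-U(\sigma,x)\le L\big(\phi_\delta(r+\ell)-\phi_\delta(r)\big)\quad\text{for $\ell>0$}.
$$
By \eqref{e:loss} and \eqref{e:visc}, $\tilde H(\sigma,x,p)\le-\mathcal DU\le N+C_1LI(\bar r)$. Therefore
$$
e^{\alpha\sigma}+|\tilde H(\sigma,x,p)|\le C_2N+C_1LI(\bar r).
$$
Since $\bar r\ge\delta$ and $\sigma$ is bounded below, (H2) shows that $p$ stays bounded as $\eps\to0$.
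By (H1), $\tilde H(\tau,y,p)=\tilde H(\tau,x,p)+o(1)$.
Let $\hat r=\max\{r,2\delta\}$, so that $r\le\hat r\le2\bar r$.
From \eqref{e:visc}, \eqref{e:tildeH}, \eqref{e:adm} and \eqref{e:cstar} we obtain
\begin{equation}\label{e:upper}
\mathcal DU-\mathcal DV\le\tilde\omega(\hat r)\big(C_2N+C_1LI(\hat r/2)\big)+o(1)\le c_1L\,\Omega(\hat r)+o(1).
\end{equation}

\textbf{Step 4: a lower bound for $\mathcal DU-\mathcal DV$.}
Set
$$
E(\ell)=U(\sigma,x)-U(\sigma-\ell,x)-V(\tau,y)+V(\tau-\ell,y).
$$
Shifting $\sigma$ and $\tau$ together shows that $E(\ell)\ge0$ for all $\ell>0$.
If $r\ge2\delta$ and $\ell\le r/2$, we shift them separately and add the two inequalities. This gives
$$
E(\ell)\ge L\big(2\phi(r)-\phi(r+\ell)-\phi(r-\ell)\big).
$$
The terms without integral in \eqref{e:D} contribute at least $c_0\theta-o(1)$.
In view of \eqref{e:gain},
$$
\mathcal DU-\mathcal DV\ge c_0\theta-o(1)+
\begin{cases}c_1L\,\Omega(r)&\text{if $r\ge2\delta$},\\0&\text{if $r<2\delta$}.\end{cases}
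$$
In either case \eqref{e:upper} yields $c_0\theta\le c_1L\,\Omega(2\delta)+o(1)$.
Letting $\eps\to0$ and then $\delta\to0$, we reach a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:comp}]
Let $\kappa=c_*/12$, and let $\Omega(r)=|\log r|^{-1/2}$ near $0$.
For small $r_0$ and $r\le r_0$, \eqref{e:log} gives $\tilde\omega(r)\le4\kappa/|\log r|\le\Omega(r)$.
Moreover,
$$
\int_{r/2}^{r_0}\Omega(h)\frac{dh}h\le2|\log(r/2)|^{1/2}\le3|\log r|^{1/2}.
$$
Hence $(\Omega,r_0)$ is admissible. The comparison principle is \eqref{e:key} with $s=t$, and uniqueness follows.

For existence, fix a smooth $\chi:\R^d\to[0,1]$ with compact support and $\chi=1$ near $0$. Put $\chi_j(p)=\chi(p/j)$.
The Hamiltonians $\chi_jH$ satisfy \eqref{e:structure}. Let $u_j$ be the corresponding solutions with initial value $u_0$.
Lemma \ref{l:basic} (i) shows that the $u_j$ are uniformly bounded and that both half-relaxed limits equal $u_0$ at $t=0$.
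By Lemma \ref{l:basic} (ii) and comparison the two limits coincide. They therefore define a solution.
\end{proof}

\section{Continuity estimate and existence result}\label{s:exist}
In this section no modulus is imposed on $H$.

\begin{theorem}[Continuity and existence]\label{t:cont}
Assume (H1) and (H4). Let $u$ be a solution of \eqref{e:hj} with $\osc u\le M$, where $M>0$, and let $t_0\in(0,T]$.
Then $u$ has a modulus of continuity on $[t_0,T]\times\T^d$ that depends only on $\alpha$, $g$, $\Lambda$, $M$ and $t_0$.
If $g(\xi)=c\,\xi^m$ with $c,m>0$, it is a H\"older modulus whose exponent depends only on $\alpha$, $m$ and $\Lambda$.

Moreover, \eqref{e:hj}-\eqref{e:init} has at least one solution for every $u_0\in C(\T^d)$.
\end{theorem}

The density of $\nu$ on $(0,3]$ is at least $16\eps_0$, where $\eps_0:=3^{-1-\alpha}\alpha/(16\,\Gamma(1-\alpha))$.

\begin{lemma}[Decay of oscillation]\label{l:osc}
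There are $\rho,\theta\in(0,1/2)$, depending only on $\alpha$ and $\Lambda$, with the following property.
Let $u$ be bounded and continuous on $(-\infty,0]\times\overline{B_1}$, with $0\le u\le1$ for $t\ge-4$.
Suppose that at every $(t,x)\in(-2,0]\times B_1$:
\begin{itemize}
\item[(a)] if $\varphi$ touches $u$ from above, then $K_0[u]\le\eps_0/4$, and $K_0[u]\le-3\eps_0/4$ when $|D\varphi|\ge1$;
\item[(b)] if $\varphi$ touches $u$ from below and $|D\varphi|\le1/\Lambda$, then $K_0[u]\ge-2\eps_0$;
\item[(c)] $\int_0^\infty\dist(u(t-h,x),[0,1])\,\nu(dh)\le\eps_0/4$.
\end{itemize}
Then the oscillation of $u$ on $[-1,0]\times\overline{B_\rho}$ is at most $1-\theta$.
\end{lemma}

\begin{proof}
Replace $u$ by $\min\{\max\{u,0\},1\}$. This does not change $u$ for $t\ge-4$.
By (c), the new function satisfies (a) and (b) with the bounds $\eps_0/2$, $-\eps_0/2$ and $-3\eps_0$.

Take a smooth $\eta:\R\to[0,1]$ with $\eta=0$ for $t\le-3/2$ and $\eta=1$ for $t\ge-1$.
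Choose $\theta_1\in(0,1/2)$ with $\theta_1|K_0[\eta]|\le\eps_0/4$.
Put $\rho=\theta_1/12$, $\theta=\rho/(2\Lambda)$ and $\bar u(x)=\int_{-3}^{-2}u(s,x)\,ds$.

\textbf{Case 1:} $\bar u\ge1/2$ on $\overline{B_{2\rho}}$.
Let $\zeta$ be a smooth cutoff with values in $[0,1]$, supported in $B_{2\rho}$, with $\zeta=1$ on $B_\rho$ and $|D\zeta|\le2/\rho$.
Put $w=\theta\eta(t)\zeta(x)$, so that $|Dw|\le1/\Lambda$.
Suppose that $u-w$ has a negative minimum at $(t,x)$. Then $t>-3/2$ and $x\in B_{2\rho}$.
The integrand of $K_0[u-w](t,x)$ is nonpositive, and it is at most $-u(t-h,x)$ when $t-h\in[-3,-2]$. Hence
$$
K_0[u](t,x)\le\eps_0/4-16\eps_0\bar u(x)<-3\eps_0,
$$
which contradicts (b). So $u\ge\theta$ on $[-1,0]\times\overline{B_\rho}$.

\textbf{Case 2:} $\bar u(y)<1/2$ for some $y\in\overline{B_{2\rho}}$.
Let $\eps>0$ be so small that $\bar u\le3/4$ on $B_\eps(y)$, and put
$$
w=1-\theta_1\eta(t)+2\sqrt{|x-y|^2+\eps^2}.
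$$
Suppose that $u-w$ has a positive maximum at $(t,x)$.
Then $t>-3/2$ and $|x-y|<\theta_1/2$, so $x\in B_1$. As in Case 1,
$$
K_0[u](t,x)\ge-\eps_0/4+16\eps_0(1-\bar u(x)).
$$
If $|x-y|<\eps$, the right-hand side exceeds $\eps_0/2$.
If $|x-y|\ge\eps$, then $|Dw|\ge1$ and the right-hand side exceeds $-\eps_0/2$.
Both contradict (a). Thus $u\le w$.
Letting $\eps\to0$ gives $u\le1-\theta_1+6\rho\le1-\theta$ on $[-1,0]\times\overline{B_\rho}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cont}]
Choose $\lambda\in[1-\theta,1)$ so close to $1$ that
$$
\sum_{j\ge1}(\lambda^{-j}-1)4^{1-j}\le\eps_0/4 .
$$
We define
$$
M_k=\lambda^kM,\qquad r_k=M_k/R_k,\qquad\tau_k^\alpha=\eps_0M_k/g(R_k),
$$
where the slopes $R_k$ are chosen as follows.
We take $R_0$ so large that $g(R_0)\ge4\Lambda$ and $4\tau_0\le t_0$.
Then $R_{k+1}$ is the smallest number with $R_{k+1}\ge R_k/\rho$ and $g(R_{k+1})\ge4g(R_k)$.
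It follows that $r_{k+1}\le\rho r_k$ and $\tau_{k+1}^\alpha\le\tau_k^\alpha/4$. In particular $4\tau_{k+1}\le\tau_k$.

Fix $(t_*,x_*)$ with $t_*\ge t_0$, and set $\mathcal Q_k=[t_*-4\tau_k,t_*]\times\overline{B_{r_k}(x_*)}$.
We claim that there are nested intervals $J_k$ of length $M_k$ with $u(\mathcal Q_k)\subset J_k$.
Let $J_0$ contain the whole range of $u$. Given $J_0,\dots,J_k$, put
$$
u_k(t,x)=\frac{u(t_*+\tau_kt,\,x_*+r_kx)-\min J_k}{M_k}.
$$
For $t>-4$, (H4) gives, in the viscosity sense,
$$
K_0[u_k]+\eps_0\frac{g(R_k|Du_k|)-\Lambda}{g(R_k)}\le0\le K_0[u_k]+\eps_0\frac{g(\Lambda R_k|Du_k|)+\Lambda}{g(R_k)} .
$$
These inequalities imply (a) and (b).

To check (c), let $1\le j\le k+1$ and $\tau_{-1}=\infty$.
For $s\in[-4\tau_{k-j}/\tau_k,-4\tau_{k-j+1}/\tau_k)$ we have $\dist(u_k(s,x),[0,1])\le\lambda^{-j}-1$.
If $t\ge-2$, the corresponding values of $h=t-s$ exceed $\tau_{k-j+1}/\tau_k$.
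They therefore have $\nu$-measure at most $(\tau_k/\tau_{k-j+1})^\alpha\le4^{1-j}$.
So (c) follows from the choice of $\lambda$, and Lemma \ref{l:osc} provides $J_{k+1}$.

The claim gives the modulus of continuity.
If $g(\xi)=c\,\xi^m$, then $r_k$ and $\tau_k$ are geometric sequences whose ratios depend only on $\alpha$, $m$ and $\Lambda$. This gives the H\"older estimate.

For existence, consider $\chi_jH+(1-\chi_j)g(|p|)$. These Hamiltonians satisfy \eqref{e:structure} and (H4).
Their solutions are uniformly bounded and equicontinuous on $\overline{Q_T}$, by the estimate just proved and Lemma \ref{l:basic} (i).
A subsequence converges uniformly, and the limit is a solution by Lemma \ref{l:basic} (ii).
\end{proof}

\section{Regularity results}\label{s:reg}
A modulus with $\int_0^1\omega(r)r^{-1}dr<\infty$ satisfies $\omega(r)|\log r|\to0$ as $r\to0$. So Theorem \ref{t:comp} applies in this section.

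\begin{theorem}[Regularity]\label{t:reg}
Assume (H1)-(H3) with $\int_0^1\omega(r)r^{-1}dr<\infty$.
Let $u$ be the solution of \eqref{e:hj}-\eqref{e:init}, and put $N(t)=t^\alpha+\sup_{Q_t}|u-u_0|$.
Then the following hold, with constants $C$ depending only on $\alpha$, $T$, $\omega$ and $\inf H$.
\begin{itemize}
\item[(i)] The integral $K_0[u]$ converges absolutely and is continuous in $Q_T$, and $|K_0[u]|\le CN(t)t^{-\alpha}$.
The function $u(t,\cdot)$ is Lipschitz, locally uniformly in $t>0$.
The equation $K_0[u]+H(t,x,Du)=0$ holds wherever $Du$ exists.
\item[(ii)] If $\omega(r)=O(r^\theta)$ with $0<\theta<1-\alpha$, then
$$
|u(t,x)-u(s,x)|\le CN(t)\Big(\frac{t-s}t\Big)^{\alpha+\theta}\quad\text{for $0<s<t\le T$}.
$$
\item[(iii)] If $\int_0^1\omega(r)r^{\alpha-2}dr<\infty$, then $u$ is locally Lipschitz in $Q_T$ and $|\partial_tu|\le CN(t)/t$.
If in addition $u_0$ is Lipschitz, then $\partial_tu=O(t^{\alpha-1})$.
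In that case $u(\cdot,x)$ is absolutely continuous on $[0,T]$ and $K_0[u]=\partial_t^\alpha u=D_t^\alpha u$ almost everywhere.
\end{itemize}
\end{theorem}

\begin{proof}
The pair $(\tilde\omega,r_0)$ is admissible as soon as $\int_0^{r_0}\tilde\omega(h)h^{-1}dh\le c_*$.
Proposition \ref{p:key} with $v=u$ and $T'=t$ gives
\begin{equation}\label{e:mod}
|u(t,x)-u(s,x)|\le CN(t)\,\phi(\log(t/s))\quad\text{for $0<s<t\le T$}.
\end{equation}
The computation in \eqref{e:loss} shows that $\int_0^\infty\phi\,\mu\,d\ell\le C_1\int_0^{r_0}\tilde\omega(h)h^{-1}dh<\infty$.
The assertions on $K_0[u]$ now follow from \eqref{e:D} and dominated convergence.

Fix $t>0$, and let $u(t,\cdot)-\psi$ have a strict local maximum at $x$.
The functions $u(s,y)-\psi(y)-j(t-s)^2$, restricted to $s\le t$, have local maximum points that converge to $(t,x)$ as $j\to\infty$.
Since $K_0[u]$ is continuous, we get $H(t,x,D\psi(x))\le-K_0[u](t,x)$. Minima are treated in the same way.
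Thus $u(t,\cdot)$ is a viscosity solution of the stationary equation $H(t,x,Du)=-K_0[u](t,x)$.
By (H2) its superdifferentials are bounded, locally uniformly in $t>0$. This proves (i).

By \eqref{e:phi}, $\phi(r)\le C\min\{r,1\}^{\alpha+\theta}$ in case (ii) and $\phi(r)\le Cr$ in case (iii).
So the estimates follow from \eqref{e:mod}.
If $u_0$ is Lipschitz, Lemma \ref{l:basic} (i), applied to mollifications of $u_0$, gives $N(t)=O(t^\alpha)$.
Hence $\partial_tu=O(t^{\alpha-1})$ is integrable. The three derivatives then agree by integration by parts and Fubini's theorem.
\end{proof}

Coercivity may be replaced by a gradient bound.

\begin{corollary}\label{c:transport}
Assume (H1). Let $u$ be a solution of \eqref{e:hj} with $|u(t,x)-u(t,y)|\le R|x-y|$ on $\overline{Q_T}$.
Suppose that $H$ is H\"older continuous in $t$ with exponent $\theta>1-\alpha$, uniformly in $x$ and $|p|\le R$.
Then $u(\cdot,x)$ is absolutely continuous on $[0,T]$ and $\partial_tu=O(t^{\alpha-1})$.
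\end{corollary}

\begin{proof}
All test functions have $|D\varphi|\le R$ at the point of contact.
Hence $u$ also solves the equation with the Hamiltonian $H(t,x,\pi(p))+(|p|-R)^+$, where $\pi$ is the projection onto $\overline{B_R}$.
Theorem \ref{t:reg} (iii) applies to this Hamiltonian.
\end{proof}

For the transport equation $\partial_t^\alpha u+b(t,x)\cdot Du=0$, the gradient bound holds when $u_0$ and $b$ are Lipschitz in $x$ \cite[Lemma 6.1]{gn}.
The corollary therefore applies whenever $b$ is also $\theta$-H\"older in $t$ with $\theta>1-\alpha$.

\begin{example}[The exponent $1-\alpha$ is sharp]
Let $H=|p|-f(t)$ with $f(t)=\sum_{k\ge1}2^{-k(1-\alpha)}\cos(2^kt)$, and let $u_0=0$.
Then (H3) holds with $\omega(r)=Cr^{1-\alpha}$.
Approximating $f$ by partial sums shows that the solution is
$$
u(t)=\frac1{\Gamma(\alpha)}\int_0^th^{\alpha-1}f(t-h)\,dh=\sum_{k\ge1}2^{-k}\cos\Big(2^kt-\frac{\pi\alpha}2\Big)-S(t),
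$$
where
$$
S(t)=\frac1{\Gamma(\alpha)}\sum_{k\ge1}2^{-k(1-\alpha)}\int_0^\infty(t+y)^{\alpha-1}\cos(2^ky)\,dy .
$$
The function $S$ is $C^1$ on $(0,T]$.
The derivative of the first series is a lacunary series with coefficients of modulus one.
By the Riemann-Lebesgue lemma it is not an integrable function on any interval.
So $u$ is not absolutely continuous on any interval.
\end{example}

\section{An example of nonuniqueness}\label{s:example}
\begin{theorem}[Nonuniqueness]\label{t:example}
For all $\alpha\in(0,1)$, $T>0$ and $d\ge1$ there are a smooth Hamiltonian $H$ and constants $c,C>0$ with the following properties:
\begin{itemize}
\item[(i)] $\big|H(t,x,p)-c|p|\big|\le C(1+|p|^{1/2})$, so that (H2) and (H4) hold;
\item[(ii)] (H3) holds with $\omega(r)=C/\log(2+1/r)$;
\item[(iii)] the problem \eqref{e:hj}-\eqref{e:init} with $u_0=0$ has two different solutions.
\end{itemize}
\end{theorem}

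The proof rests on a construction in one space dimension.
In the next lemma functions are defined for all $t\in\R$, and $K_0$ is the integral \eqref{e:K0} formed with their actual values.
We repeatedly use the elementary bound
\begin{equation}\label{e:interp}
\int_0^\infty|f(t)-f(t-h)|\,\nu(dh)\le C(\alpha)\,\|f\|_\infty^{1-\alpha}\|f'\|_\infty^\alpha .
\end{equation}
We write $[f]_\alpha$ for the $\alpha$-H\"older seminorm on $\R$.

\begin{lemma}\label{l:curve}
There are $\rho\in(0,1)$, a continuous function $\gamma:\R\to(-\frac14,\frac14)$, and continuous functions $w,Z$ on $\R^2$ that are smooth off the graph $\Sigma$ of $\gamma$, with the following properties.
For $(t,x)\notin\Sigma$, let $n=n(t,x)$ be the least integer $n\ge0$ such that $|x-\gamma(t)|>\rho^{n+1}$.
\begin{itemize}
\item[(a)] $w$ is bounded and vanishes for $|x|\ge1$. Off $\Sigma$,
$$
cn^2-C\le w_x\le C(n+1)^2,\qquad|K_0[w]+w_x|\le C(n+1),\qquad|w_{xt}|\le e^{C(n+1)} .
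$$
\item[(b)] $Z\ge\max\{0,|x|-1\}$, and $Z=0$ on $\Sigma$. Off $\Sigma$,
$$
1\le|Z_x|\le4,\qquad|K_0[Z]|\le C(n+1).
$$
\end{itemize}
\end{lemma}

\begin{proof}
We choose a small $\eps\in(0,1)$ first and a small $\delta\in(0,1)$ afterwards. We put $\rho=\delta^\alpha$.

\textbf{Step 1: the curve.}
Let $\gamma_k(t)=\sum_{j=1}^k\rho^j\sin(t/\delta^j)$, $\gamma=\lim\gamma_k$ and $G_k(\tau)=\rho^{-k}\gamma_k(\delta^k\tau)$.
Summing geometric series, we find for small $\delta$ that
\begin{equation}\label{e:curve}
|\gamma|\le2\rho,\quad|\gamma-\gamma_k|\le2\rho^{k+1},\quad[\gamma]_\alpha\le6,\quad|G_k'-\cos|\le2\delta^{1-\alpha},\quad|G_k''|\le2 .
\end{equation}

\textbf{Step 2: the layers of $w$.}
Fix a smooth $\zeta:\R\to[0,1]$ with $\zeta=1$ on $[-\frac14,\frac14]$ and support in $(-\frac12,\frac12)$.
Fix also a nonnegative mollifier supported in $[-1,1]$, and let $\eta_k$ be its rescaling to the length $\delta^k$.
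Starting from $e_0=0$, define recursively for $k\ge1$
\begin{gather*}
m_k=e_{k-1}*\eta_k,\\
W_k(\tau,X)=-k\,\zeta(y)+m_k(\delta^k\tau)\,y\,\zeta(y/\eps),\qquad y=X-G_k(\tau),\\
w_k(t,x)=\rho^kW_k(t/\delta^k,x/\rho^k),\\
a_k(t)=-K_0[w_k](t,\gamma(t)),\qquad e_k=e_{k-1}-m_k+a_k .
\end{gather*}
The first term of $W_k$ is a moving well, which makes $a_k$ positive.
The second term adds the slope $m_k$ near the curve. It corrects the discrepancy
\begin{equation}\label{e:defect}
e_k=\sum_{j\le k}a_j-\sum_{j\le k}m_j
\end{equation}
left by the earlier layers.
Since $\rho=\delta^\alpha$, we have $K_0[w_k](t,x)=K_0[W_k](t/\delta^k,x/\rho^k)$.

At $\tau=t/\delta^k$ and $X=\gamma(t)/\rho^k$ we have $|y|\le2\rho\le\frac14$.
So the first term of $W_k$ contributes to $a_k(t)$ the amount
$$
k\int_0^\infty\big(1-\zeta(X-G_k(\tau-h))\big)\,\nu(dh).
$$
The set of $h\in(0,2\pi)$ with $|\sin\tau-\sin(\tau-h)|\ge\frac34$ has measure at least $1$.
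On this set $|X-G_k(\tau-h)|\ge\frac34-4\pi\delta^{1-\alpha}-2\rho\ge\frac12$.
Together with \eqref{e:interp}, this shows that the contribution lies in $[c_2k,C_3k]$.
Here $0<c_2\le C_3$ do not depend on $\eps$, $\delta$ or $k$.

We claim that, for a constant $C_\eps$ independent of $\delta$ and $k$,
\begin{equation}\label{e:induction}
\tfrac12c_2k\le a_k\le2C_3k,\qquad|e_k|\le3C_3k,\qquad[e_k]_\alpha\le2C_\eps k\rho^{-k}.
\end{equation}
Assume the bounds on $e_{k-1}$, which are trivial for $k=1$.
The function $\tau\mapsto m_k(\delta^k\tau)$ and its first two derivatives are then bounded by $Ck$, with $C$ independent of $\eps$ and $\delta$.
Hence the second term of $W_k$ is bounded by $C\eps k$, and its $\tau$-derivative by $Ck$.
By \eqref{e:interp} it contributes at most $C\eps^{1-\alpha}k$ in absolute value to $a_k$.
We fix $\eps$ so that this is at most $c_2k/2$. The bounds on $a_k$ follow.

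Next, the $C^2$ norm of $W_k$ is at most $k$ times a constant depending on $\eps$ but not on $\delta$.
By \eqref{e:interp} the same holds for the $C^1$ norm of $K_0[W_k]$.
With $[\gamma]_\alpha\le6$ this gives $[a_k]_\alpha\le C_\eps k\rho^{-k}$, which defines $C_\eps$.
Now take $\delta$ so small that, in addition, $2C_\eps\rho\le C_3$ and $\rho\le\eps/12$. Then
\begin{align*}
|e_k|&\le[e_{k-1}]_\alpha\,\rho^k+|a_k|\le2C_\eps k\rho+2C_3k\le3C_3k,\\
[e_k]_\alpha&\le2[e_{k-1}]_\alpha+[a_k]_\alpha\le(4\rho+1)C_\eps k\rho^{-k}\le2C_\eps k\rho^{-k}.
\end{align*}
This proves \eqref{e:induction}. From now on $\eps$ and $\delta$ are fixed, and constants may depend on them.

\textbf{Step 3: proof of (a).}
Put $w=\sum_kw_k$. We have $|w_k|\le Ck\rho^k$, and $w_k$ is supported in $\{|x-\gamma(t)|\le\rho^k\}$.
So $w$ is bounded and continuous, and the sum is locally finite off $\Sigma$.

Let $(t,x)\notin\Sigma$ and $r=|x-\gamma(t)|$. Then $r>\rho^{n+1}$, and $r\le\rho^n$ if $n\ge1$.
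The terms with $k>n$ vanish near $(t,x)$. This gives $|w_{xt}|\le C\sum_{k\le n}k\delta^{-k}\le e^{C(n+1)}$.
For $k\le n-1$ we have $|x-\gamma_k(t)|\le3\rho^{k+1}\le\eps\rho^k/4$, and hence $\partial_xw_k=m_k(t)$.
The term $k=n$ contributes $O(n)$ to $w_x$. By \eqref{e:defect} and \eqref{e:induction},
\begin{equation}\label{e:slope}
w_x=\sum_{k\le n}a_k(t)+O(n+1).
\end{equation}
This gives the bounds on $w_x$.

We turn to $K_0[w]$.
For $k\le n$, the $C^1$ bound on $K_0[W_k]$ gives $|K_0[w_k](t,x)+a_k(t)|\le Ckr\rho^{-k}\le Cn\rho^{n-k}$.
For $k=n+1$ we have $|K_0[w_k]|\le C(n+1)$.
Let $k\ge n+2$. Then $w_k(t-h,x)\ne0$ forces $|\gamma(t-h)-\gamma(t)|\ge r/2$, and so $h^\alpha\ge r/12$.
Therefore
$$
\int_0^\infty|w_k(t-h,x)|\,\nu(dh)\le Ck\rho^k/r\le Ck\rho^{k-n-1}.
$$
Summing over $k$, we get $-K_0[w]=\sum_{k\le n}a_k(t)+O(n+1)$. Together with \eqref{e:slope} this proves (a).

\textbf{Step 4: proof of (b).}
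Take smooth even functions $\beta,\beta_0$ that vanish on $[-\frac14,\frac14]$ and have derivatives in $[0,1]$ on $[0,\infty)$.
We require $\beta'=1$ on $[\frac12,\frac2\rho]$, $\beta'=0$ on $[\frac3\rho,\infty)$, and $\beta_0'=1$ on $[\frac12,\infty)$. Put
$$
Z=\beta_0(x)+\sum_{k\ge1}z_k,\qquad z_k=\rho^k\beta\big((x-\gamma_k(t))/\rho^k\big).
$$
Then $Z$ is continuous, $Z\ge\max\{0,|x|-1\}$, and $Z=0$ on $\Sigma$ by \eqref{e:curve}.

Off $\Sigma$, the derivative $\partial_xz_k$ can be nonzero only for $k\in\{n,n+1,n+2\}$.
By \eqref{e:curve}, every nonzero term of $Z_x$ has the sign of $x-\gamma(t)$.
If $r\le1$, then $|\partial_xz_{n+1}|=1$. If $r>1$, then $|\beta_0'(x)|=1$.
Thus $1\le|Z_x|\le4$.

By \eqref{e:interp} and scaling, $|K_0[z_k]|\le C$ for every $k$.
For $k\ge n+3$, the function $z_k$ equals the constant $\rho^k\max\beta$ at all points $(s,y)$ with $|y-\gamma(s)|\ge4\rho^{k-1}$, and $4\rho^{k-1}\le r/2$.
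So $Z$ is smooth off $\Sigma$, and the argument of Step 3 gives $|K_0[z_k](t,x)|\le C\rho^{k-n-1}$ for these $k$.
Summation proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:example}]
We write $\langle p\rangle=\sqrt{1+|p|^2}$. All functions below depend on $x$ only through $x_1$, which plays the role of $x$ in Lemma \ref{l:curve}.

\textbf{Step 1: the Hamiltonian.}
Let $C_0=1+\sup|w|$ and $q(t)=2C_0t^+/T$. For $t\le T$ put
$$
\hat u=w-Z-C_0+q(t),\qquad\hat v=w+C_0-q(t).
$$
Then
\begin{equation}\label{e:cross}
\hat u\le0\le\hat v\quad\text{for $t\le0$},\qquad\hat u-\hat v=2C_0\quad\text{at $(T,\gamma(T))$}.
\end{equation}
By Lemma \ref{l:curve}, off $\Sigma$ both $\langle D\hat u\rangle$ and $\langle D\hat v\rangle$ equal $w_x+O(1)$ and are at least $c(n+1)^2$.
Also $K_0[q]$ is bounded for $t\le T$.
Hence there is $B>0$ such that
\begin{equation}\label{e:almost}
\big|K_0[f]+\langle Df\rangle\big|\le B\langle Df\rangle^{1/2}\quad\text{off $\Sigma$, for $f=\hat u$ and $f=\hat v$}.
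\end{equation}
Take a smooth $\xi:\R\to[-1,1]$ supported in $[-5,5]$, with $\xi(0)=1$ and $\xi(y)=-1$ for $1\le|y|\le4$. Define
$$
H(t,x,p)=\langle p\rangle+B\langle p\rangle^{1/2}E(t,x,p),\qquad
E=\begin{cases}\xi\big(p_1-w_x(t,x_1)\big)&\text{off $\Sigma$},\\0&\text{on $\Sigma$}.\end{cases}
$$
Since $w_x\to+\infty$ at $\Sigma$, the function $E$ vanishes near $\Sigma$ for bounded $p$. So $H$ is smooth.
It satisfies (i) with $c=1$, and it is independent of $(t,x)$ for $|x_1|\ge1$.

We check (ii). Put $b=\langle p\rangle^{1/2}$.
Where $\partial_tE\ne0$ we have $|w_x|\le|p|+5$, hence $n+1\le Cb$.
Therefore $|\partial_tE|\le e^{C_4b}$ for some $C_4\ge1$. For $|t-s|=r\le1/2$ it follows that
$$
|H(t,x,p)-H(s,x,p)|\le B\langle p\rangle\,b^{-1}\min\{2,e^{C_4b}r\}.
$$
If $C_4b\le\frac12|\log r|$, then $b^{-1}e^{C_4b}r\le r^{1/2}$. Otherwise $2b^{-1}\le4C_4/|\log r|$.
Since $\langle p\rangle\le C(1+|H|)$, this proves (ii) for $r\le1/2$. Larger values of $r$ are covered by (i).

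\textbf{Step 2: failure of comparison.}
Off $\Sigma$ we have $E(t,x,D\hat v)=1$ and $E(t,x,D\hat u)=-1$, the latter because $1\le|Z_x|\le4$. By \eqref{e:almost},
$$
K_0[\hat u]+H(t,x,D\hat u)\le0\le K_0[\hat v]+H(t,x,D\hat v)\quad\text{off $\Sigma$}.
$$
At a point of $\Sigma$, both functions are continuous and their $x_1$-derivatives tend to $+\infty$ from both sides.
So no $C^1$ function touches them there, from above or from below.

For $t>0$ define
$$
u=\max\Big\{\hat u,\,-\frac{1+B}{\Gamma(1+\alpha)}\,t^\alpha\Big\},\qquad v=\hat v,
$$
and set $u=v=0$ for $t\le0$.
By \eqref{e:cross}, $u$ is upper semicontinuous and $v$ is lower semicontinuous on $[0,T]\times\R^d$.
Raising the past values of a function lowers $K_0$, and lowering them raises it. Moreover $H(t,x,0)\le1+B$.
It follows that $u$ is a subsolution and $v$ is a supersolution. At $t=T$ and $x_1=\gamma(T)$ we have $u>v$.

The functions $u$, $v$ and $H$ do not depend on $x$ for large $|x_1|$.
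They can therefore be made periodic in $x_1$ with a large period $L$.
The change of variables $x\mapsto x/L$ then gives a problem on $\T^d$.
It preserves (i) and (ii), with $c=1/L$, and we suppress it in the notation.

\textbf{Step 3: two solutions.}
With the cutoffs $\chi_j$ of Section \ref{s:comp}, put
$$
H_j^\pm=\langle p\rangle+B\langle p\rangle^{1/2}\big(\chi_j(p)E\pm(1-\chi_j(p))\big).
$$
Then $H_j^-\le H\le H_j^+$, and $H_j^\pm\to H$ locally uniformly.
Each $H_j^\pm$ satisfies \eqref{e:structure}, and (H4) holds uniformly in $j$.
Let $u_j^\pm$ be the corresponding solutions with zero initial value.
The function $u$ is a subsolution for $H_j^-$, and $v$ is a supersolution for $H_j^+$.
By comparison, $u\le u_j^-$ and $u_j^+\le v$.

By Theorem \ref{t:cont} and Lemma \ref{l:basic}, subsequences of $u_j^\pm$ converge uniformly to solutions $u^\pm$ of \eqref{e:hj} with $u^\pm(0,\cdot)=0$.
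At $t=T$ and $x_1=\gamma(T)$ we have $u^-\ge u>v\ge u^+$. The two solutions are therefore different.
\end{proof}

\end{document}
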